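\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\mathrm{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Nor}{\mathcal{N}}

\begin{document}
\title[On the Optimality of the Ensemble Kalman Filter]{On the Optimality of the Ensemble Kalman Filter\\ for Nonlinear Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asymptotic optimality of the ensemble Kalman filter is proved for a class of
strongly nonlinear models in high dimension. The model in each step is a linear
map plus an independent smooth Gaussian random field with $d$ degrees of
freedom; neither the nonlinearity nor the noise is small. If $d\ll N\ll d^2$,
the filter with $N$ members converges to a Kalman filter and its spread equals
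its error. No method that makes $o(d^2)$ model runs in each step, before it
receives the data, has a smaller error to leading order, although the exact
Bayesian filter can be better by an arbitrary factor. In each step, the
Poincar\'e inequality shows that so few runs reveal only the affine part of the
model, Gaussian conditioning turns the rest into noise, and a transportation
inequality carries the estimate through the analysis.
\end{abstract}
\maketitle

\bigskip

\section{Introduction}

In data assimilation, the state of a simulation is corrected repeatedly as
measurements arrive. The exact solution of this problem, the Bayesian filter,
is out of reach in the geosciences, where the state is large and the model is a
nonlinear program that is expensive to run. A practical method sees the model
only through a limited number of runs.

The ensemble Kalman filter (EnKF) \cite{Evensen,Burgers} advances $N$ states by
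the model and corrects them by the formula of the Kalman filter (KF), with the
covariance estimated from the same $N$ states. The formula is derived for
normal distributions, and for nonlinear models the limit of the EnKF as
$N\to\infty$ is generally not the Bayesian filter \cite{LeGland}. Particle
filters and nonlinear transport filters \cite{Spantini} are meant to remove this
defect. Yet particle filters degenerate in high dimension \cite{Snyder}, and
Gaussian approximations remain in wide use for nonlinear problems
\cite{Morzfeld}. One would like to know whether the EnKF is merely convenient,
or whether it makes the best possible use of its model runs.

Mandel, Cobb, and Beezley \cite{MCB} proved that the EnKF converges to the KF
for linear models of fixed dimension, and the rate was obtained in
\cite{LeGland}. The performance on nonlinear models and the dependence of $N$
on the dimension were left open in \cite{MCB}. Bounds in terms of an effective
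dimension are now available \cite{AlGhattas}, and for linear models there are
bounds uniform in time \cite{DelMoral,Cheng}.

For nonlinear models, the known accuracy results rely on a small parameter. The
EnKF is close to the Bayesian filter when that filter is nearly normal
\cite{Carrillo} or the model is nearly affine \cite{Calvello}. With covariance
inflation, it tracks the state when the data error is small
\cite{Kelly,SanzAlonso}. These results do not determine the error when both the
nonlinearity and the noise are of order one. We know of no earlier theorem that
compares the EnKF on a nonlinear model with all other methods of the same cost.

This paper provides such a theorem. The model in each step is a bounded linear
map plus a Gaussian random field with $d$ degrees of freedom. The field may
amplify errors and may account for nearly all of the forecast variance. The
observations may be partial, and the dimension of the state is arbitrary. We
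compare the EnKF with all \emph{sequential methods}, which in each step run the
model at points of their choice and then receive the data. Their memory and
computing power are unlimited.

Given everything that such a method has seen in $o(d^2)$ runs per step, the
state is shown to be nearly normal (Theorem~\ref{thm:info}). Its mean and
covariance come from a KF in which the nonaffine part of the model acts as model
error. The EnKF ensemble converges to an i.i.d.\ sample from the same normal
distribution (Theorem~\ref{thm:enkf}). Consequently, the ensemble spread equals
the actual error, and
\[
\frac1d\,E\|V-\overline X\|^2\le\frac1d\,E\|V-v\|^2
+c\Big(\frac dN+\frac{N'}{d^2}\Big),
\]
where $V$ is the true state, $\overline X$ is the EnKF mean, and $v$ is the
estimate of any sequential method with $N'\ge N$ runs per step
(Corollary~\ref{cor:opt}). Thus the EnKF need not be close to the Bayesian
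filter that knows the whole model, but it is close to the Bayesian filter that
knows only the model runs. Section~\ref{sec:sharp} shows that these two filters
can be far apart, and that both ends of the range $d\ll N\ll d^2$ are of the
right order.

The results hold for the EnKF with perturbed data \cite{Burgers}, without
inflation or localization. They are averages over a random model whose nonlinear
part is independent from step to step, as in Kraichnan's model of turbulent
transport \cite{Kraichnan}, and couples all $d$ degrees of freedom. The constants
depend on the number of steps; uniformity in time is proved only for accurate
observations of the whole state (Theorem~\ref{thm:time}). We do not treat a
nonlinearity that repeats in every step or couples only nearby variables.
Methods that rerun the model after they see the data, such as the iterative EnKF
\cite{Sakov}, are not sequential in our sense, and rerunning can reduce the
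error.

Several ideas come from earlier work. The comparison with an auxiliary i.i.d.\
ensemble is from \cite{MCB,LeGland}, and the limiting KF is a form of
statistical linearization \cite{Gelb}. That a smooth kernel in high dimension
acts as an affine kernel plus noise was shown in \cite{ElKaroui}, and the
barrier at $d^2$ samples is known in kernel regression \cite{Ghorbani}.
Conditioning a Gaussian matrix on adaptive queries is standard in average-case
complexity \cite{Traub} and in the analysis of message passing
\cite{Bolthausen}. Optimality within a class of algorithms was proved for
first-order methods in static estimation in \cite{Celentano}. What is new here
is the passage through the filtering recursion, both for arbitrary methods and
for the dependent members of the EnKF.

\section{Preliminaries}

We write $\|\cdot\|$ for the norms of $\mathbb R^n$ and $\ell^2$ and for the
operator norm, $\|\cdot\|_F$ for the Frobenius norm, and
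$\|\xi\|_p=(E\|\xi\|^p)^{1/p}$. An ensemble $X=[X_1,\dots,X_N]$ has the mean
$\overline X$, the anomalies $\widehat X=N^{-1/2}[X_i-\overline X]_{i=1}^N$, and
the sample covariance $C(X)=\widehat X\widehat X^{\Tr}$. The quadratic
Wasserstein distance is $\W$. Optimal couplings of conditional distributions
are chosen measurably \cite[Cor.~5.22]{Villani} and realized by means of
additional independent random variables. A standard Gaussian matrix has
independent $\Nor(0,1)$ entries.

For $\xi\sim\Nor(a,\Lambda)$, the Poincar\'e inequality states that
$\operatorname{Var}f(\xi)\le\|\Lambda\|E\|\nabla f(\xi)\|^2$
\cite[Thm.~3.20]{BLM}. If $f\ge0$ is $b$-Lipschitz and $\tau=\|f(\xi)\|_2$, it
gives
\begin{equation}\label{eq:shell}
E(f(\xi)-\tau)^2=2\tau(\tau-Ef(\xi))\le2\operatorname{Var}f(\xi)\le2b^2\|\Lambda\|.
\end{equation}

Let $Z$ be a standard Gaussian matrix with $d$ rows and infinitely many columns,
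so that $Zh\sim\Nor(0,\|h\|^2I)$ for $h\in\ell^2$. For
$\varphi:\mathbb R^d\to\ell^2$, the components of $g(x)=Z\varphi(x)$ are
independent Gaussian fields with the covariance
$\langle\varphi(x),\varphi(x')\rangle$. We call $\varphi$ \emph{admissible} with
constant $L$ if it is twice continuously differentiable and
\begin{equation}\label{eq:adm}
\|\nabla\varphi(x)\|\le\frac L{\sqrt d},\qquad
\Big\|\sum_{j,l}\Xi_{jl}\,\partial_j\partial_l\varphi(x)\Big\|
\le\frac Ld\big(\|\Xi\|_F+|\tr\Xi|\big)
\end{equation}
for all $x$ and all symmetric matrices $\Xi$. The first condition implies
$E\|g(x)-g(x')\|^2\le L^2\|x-x'\|^2$. The second says that the second
derivatives of $g$ are of size $1/d$ and weakly correlated. Here are three
examples with $L$ independent of $d$.

(a) For the covariance $\exp(-\lambda\|x-x'\|^2/2d)$, the squares of the left
sides of \eqref{eq:adm} are $\lambda/d$ and
$\lambda^2(2\|\Xi\|_F^2+(\tr\Xi)^2)/d^2$. This field amplifies small errors by
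the factor $\sqrt\lambda$.

(b) A wide random network has the covariance
$E[f(\xi^{\Tr}x/\sqrt d)f(\xi^{\Tr}x'/\sqrt d)]$, $\xi\sim\Nor(0,I)$. It is
admissible if $f'$ and $f''$ are bounded and continuous, because
$E(\xi^{\Tr}\Xi\xi)^2=2\|\Xi\|_F^2+(\tr\Xi)^2$.

(c) A saturated random quadratic map has $\varphi(x)=xx^{\Tr}/(d+\|x\|^2)$, with
the Frobenius norm on the values. Differentiation gives
$\|\nabla\varphi\|\le2/\sqrt d$ and \eqref{eq:adm} with $L=18$.

The \emph{linearization} of an admissible $\varphi$ at $\nu=\Nor(a,\Lambda)$ is
given by
\[
\varphi_0=E\varphi(\xi),\quad\varphi_1=E\nabla\varphi(\xi),\quad
\psi(x)=\varphi(x)-\varphi_0-\varphi_1(x-a),\quad q=E\|\psi(\xi)\|^2,
\]
where $\xi\sim\nu$. Then $\|\varphi_1\|\le L/\sqrt d$, $\|\varphi_1\|_F\le L$,
and $\psi$ is $2L/\sqrt d$-Lipschitz. By the Poincar\'e inequality,
$q\le4L^2\|\Lambda\|$. The residual $q$ need not be small. In example (a) with
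$\Lambda=I$, it tends to $1-(1+\lambda)\mathrm e^{-\lambda}$ as $d\to\infty$,
out of a total variance of $1-\mathrm e^{-\lambda}$.

For an orthogonal projection $\Pi$ of finite rank in $\ell^2$, let $e_\Pi(x)$ be
the unit vector in the direction of $(I-\Pi)\psi(x)$. If that vector vanishes,
take a unit vector in $\ker\Pi$ chosen by a fixed measurable rule. Put
\[
\rho_\Pi(x)^2=\|\Pi\psi(x)\|^2+\big(\|(I-\Pi)\psi(x)\|-\sqrt q\big)^2 .
\]
Thus $\rho_\Pi(x)$ is the distance from $\psi(x)$ to the sphere of radius
$\sqrt q$ in $\ker\Pi$, and $\rho_\Pi$ is $2L/\sqrt d$-Lipschitz. The first lemma
shows that no subspace of dimension $o(d^2)$ captures a fixed part of $\psi$.

\begin{lemma}\label{lem:few}
If $\Pi$ has rank at most $r$ and $\xi\sim\nu$, then
\[
E\rho_\Pi(\xi)^2\le16L^2(1+\|\Lambda\|)^2\,\frac{d+r}{d^2}.
\]
\end{lemma}

\begin{proof}
Let $h_j$ be an orthonormal basis of the range of $\Pi$, and
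$f_j=\langle h_j,\psi\rangle$. Both $f_j(\xi)$ and $\nabla f_j(\xi)$ have mean
zero. Two applications of the Poincar\'e inequality give
\[
E\|\Pi\psi(\xi)\|^2=\sum_jEf_j(\xi)^2
\le\|\Lambda\|^2E\sum_j\|\nabla^2f_j(\xi)\|_F^2 .
\]
The last sum is the squared Frobenius norm of the linear map
$\Xi\mapsto\Pi\sum\Xi_{jl}\partial_j\partial_l\varphi(\xi)$ on symmetric
matrices. By \eqref{eq:adm}, the image of $I/\sqrt d$ has norm at most
$2L/\sqrt d$. On matrices with zero trace, the map has norm at most $L/d$ and
rank at most $r$. So the sum is at most $L^2(4d+r)/d^2$. Finally,
$\rho_\Pi^2\le3\|\Pi\psi\|^2+2(\|\psi\|-\sqrt q)^2$, and
$E(\|\psi(\xi)\|-\sqrt q)^2\le8L^2\|\Lambda\|/d$ by \eqref{eq:shell}.
\end{proof}

The part of the field that has not been evaluated acts as noise, even if the
evaluations are chosen adaptively.

\begin{lemma}\label{lem:cond}
Let $\mathcal A$ be a $\sigma$-algebra independent of $Z$. Let
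$h_1,\dots,h_r\in\ell^2$, where $h_j$ is determined by $\mathcal A$ and
$Zh_1,\dots,Zh_{j-1}$. Let $\Pi$ be the projection onto their span and
$\mathcal A'=\sigma(\mathcal A,Zh_1,\dots,Zh_r)$. Given $\mathcal A'$, the matrix
$Z(I-\Pi)$ is distributed as $Z'(I-\Pi)$, with $Z'$ an independent copy of $Z$.
If $\nu$ and $x$ are $\mathcal A$-measurable and $\psi(x)\in L^2$, then
$\zeta=Ze_\Pi(x)$ is standard normal and independent of $\mathcal A'$, and
\[
E\|Z\psi(x)-\sqrt q\,\zeta\|^2=d\,E\rho_\Pi(x)^2 .
\]
\end{lemma}

\begin{proof}
For a fixed projection $\Pi$, the matrices $Z\Pi$ and $Z(I-\Pi)$ are
independent. Applying this conditionally, one vector $h_j$ at a time, proves the
first claim and the claim about $\zeta$. Now
\[
Z\psi(x)=Z\Pi\psi(x)+\|(I-\Pi)\psi(x)\|\,\zeta ,
\]
where the first term is $\mathcal A'$-measurable. Since
$E\|Z\psi(x)\|^2=dE\|\psi(x)\|^2$, it follows that
$E\|Z\Pi\psi(x)\|^2=dE\|\Pi\psi(x)\|^2$. Subtract $\sqrt q\,\zeta$ in the display
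and expand the square.
\end{proof}

Next, the Bayes update is stable near a normal distribution, with a constant
that does not depend on the dimension.

\begin{lemma}\label{lem:bayes}
Let $V\sim\mu$ and $y=HV+\eta$, with $\eta\sim\Nor(0,I)$ independent of $V$. Let
$\mu^y$ and $\gamma^y$ be the posterior distributions for the priors $\mu$ and
$\gamma=\Nor(a,P)$. Then
\[
\big(E\,\W(\mu^y,\gamma^y)^2\big)^{1/2}\le\big(1+\|P\|^{1/2}\|H\|\big)\W(\mu,\gamma).
\]
\end{lemma}

\begin{proof}
Couple $V$ optimally with $V^*\sim\gamma$, independently of $\eta$. Let
$y^*=HV^*+\eta$, and let $\lambda^y$ be the distribution of $V^*$ given $y$. The
relative entropy of $(V,V^*,y)$ with respect to $(V,V^*,y^*)$ is
$\frac12E\|H(V-V^*)\|^2$. Dropping $V$ and using the chain rule, we get
\[
E\operatorname{KL}(\lambda^y\,|\,\gamma^y)\le\tfrac12\|H\|^2\W(\mu,\gamma)^2 .
\]
The distribution $\gamma^y$ is normal with covariance at most $P$, so
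Talagrand's inequality \cite{Talagrand} states that
$\W(\lambda^y,\gamma^y)^2\le2\|P\|\operatorname{KL}(\lambda^y|\gamma^y)$. Also,
$E\,\W(\mu^y,\lambda^y)^2\le E\|V-V^*\|^2$. The triangle inequality completes the
proof.
\end{proof}

From now on, $c$, $\kappa$, and $d_0$ are positive constants that may change
from line to line. \emph{They depend only on $L$ and on the step number $k$,
and $d\ge d_0$.} For a random variable $\alpha\ge0$, we write $\alpha\lesssim a$
if $\|\alpha\|_{\kappa d}\le ca$. By the inequalities of H\"older and Jensen, such
bounds can be added, multiplied, and passed through conditional expectations.
If $\alpha\lesssim a$, then $\Pr(\alpha>\mathrm eca)\le\mathrm e^{-\kappa d}$. So
if also $\chi\lesssim\sqrt d$,
\begin{equation}\label{eq:pull}
E(\alpha^2\chi^2)\le(\mathrm eca)^2E\chi^2+\|\alpha\|_8^2\|\chi\|_8^2\,
\mathrm e^{-\kappa d/2}\le c\,a^2(E\chi^2+1).
\end{equation}
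After an increase of $d_0$, the last constant depends only on the bound for
$\alpha$. A random matrix $F$ is called \emph{regular} if $\|F\|\lesssim1$ and
$\|F\|_F\lesssim\sqrt d$.

\begin{lemma}\label{lem:gauss}
Let $\Gamma$ be a standard Gaussian matrix independent of $(F,G)$, with $F$
regular and $\|G\|_F\lesssim1$. Then $\|F\Gamma G\|_F\lesssim\sqrt d$. If also
$\|G\|\lesssim d^{-1/2}$, then $F\Gamma G$ is regular. If $\Gamma$ is $m\times r$
with $m\ge2r$ and $r\ge\kappa d$, its pseudoinverse satisfies
$\|\Gamma^+\|\lesssim m^{-1/2}$.
\end{lemma}

\begin{proof}
Given $F$ and $G$, the mean of $\|F\Gamma G\|_F$ is at most $\|F\|_F\|G\|_F$, and
the mean of $\|F\Gamma G\|$ is at most $\|F\|\|G\|_F+\|F\|_F\|G\|$
\cite[Prop.~10.1]{HMT}. Both norms are Lipschitz in $\Gamma$ with constant
$\|F\|\|G\|$. By Gaussian concentration, their conditional $L^d$ norms exceed
the means by at most $c\sqrt d\,\|F\|\|G\|$. The last claim follows from the
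bound $\Pr(\sqrt m\,\|\Gamma^+\|>t)\le(2\mathrm e/t)^{m-r+1}$
\cite[Prop.~A.3]{HMT}.
\end{proof}

\section{Formulation of the EnKF}

The true state starts from $V^{(0)}\sim\Nor(u^{(0)},Q^{(0)})$ in $\mathbb R^n$.
The state and the data in step $k$ are
\[
V^{(k)}=M^{(k)}(V^{(k-1)})+w^{(k)},\qquad y^{(k)}=H^{(k)}V^{(k)}+\eta^{(k)},
\]
where $w^{(k)}\sim\Nor(0,\Sigma^{(k)})$, $\eta^{(k)}\sim\Nor(0,I)$, and the model
is
\begin{equation}\label{eq:model}
M^{(k)}(x)=A^{(k)}x+b^{(k)}+S^{(k)}Z^{(k)}\varphi^{(k)}(B^{(k)}x).
\end{equation}
Here $S^{(k)}$ is $n\times d$, $B^{(k)}$ is $d\times n$, and $Z^{(k)}$ is a copy
of $Z$. The random elements $V^{(0)}$, $Z^{(k)}$, $w^{(k)}$, $\eta^{(k)}$ are all
independent, and the other coefficients are deterministic. A data error
covariance $R$ is reduced to $I$ by multiplying $y$ and $H$ by $R^{-1/2}$, which
does not change the EnKF.

When the step $k$ is understood, we omit the superscript $(k)$ and write a minus
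sign for $(k-1)$. We assume that the following hold in every step, with one
constant $L\ge1$.
\begin{itemize}
\item[(A1)] The map $\varphi$ is admissible with constant $L$.
\item[(A2)] The matrices $A$, $S$, $B$, $H$, $\Sigma$, $Q^{(0)}$ have norms at
most $L$, and the traces of $\Sigma$ and $Q^{(0)}$ are at most $Ld$.
\item[(A3)] At least $d/L$ singular values of $HS$ are $\ge1/L$.
\end{itemize}
Assumption (A3) says that a fixed fraction of the nonlinear forcing is observed.
The dimensions of the state and of the data are not restricted, and $\Sigma=0$
is allowed. The main case is $n=d$ and $S=B=I$.

For a covariance $P$ and a gain $G$, define
\[
K(P)=PH^{\Tr}(HPH^{\Tr}+I)^{-1},\qquad
\Psi(P,G)=(I-GH)P(I-GH)^{\Tr}+GG^{\Tr}.
\]
The Kalman gain minimizes $\Psi$ in the order of symmetric matrices, since
\begin{equation}\label{eq:min}
\Psi(P,G)-\Psi(P,K(P))=(G-K(P))(HPH^{\Tr}+I)(G-K(P))^{\Tr}\ge0 .
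\end{equation}

The EnKF starts from $N$ independent copies $X_i^{(0)}$ of $V^{(0)}$. In each
step it draws independent $w_i\sim\Nor(0,\Sigma)$ and $\eta_i\sim\Nor(0,I)$ and
computes
\begin{equation}\label{eq:enkf}
X_i^f=M(X_i^-)+w_i,\quad K_N=K(C(X^f)),\quad X_i=X_i^f+K_N(y+\eta_i-HX_i^f).
\end{equation}
All members and the true state are advanced by the same realization of $M$.

A \emph{sequential method with $N$ runs} has random numbers $\omega$,
independent of the state, the model, and the data. It may know all deterministic
coefficients. In step $k$ it chooses at most $N$ vectors $h\in\ell^2$, one after
another, as measurable functions of everything it has seen, and obtains
$Z^{(k)}h$ for each. The choice $h=\varphi(Bx)$ gives $M(x)$, and other choices
give derivatives of $M$. The method then receives $y^{(k)}$ and returns an
estimate $v^{(k)}$. The EnKF is such a method. So are the extended and unscented
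KF, the bootstrap and optimal proposal particle filters, and every filter that
applies some transformation to a forecast ensemble.

The limit of the EnKF is the \emph{reference filter}
$\gamma^{(k)}=\Nor(u^{(k)},Q^{(k)})$. Given $\gamma^-$, linearize $\varphi$ at
$\nu=\Nor(Bu^-,BQ^-B^{\Tr})$ and put
\[
u^f=Au^-+b+SZ\varphi_0,\qquad J=A+SZ\varphi_1B .
\]
These are the averages of $M$ and $\nabla M$ over $\gamma^-$, and
\begin{equation}\label{eq:split}
M(x)=u^f+J(x-u^-)+SZ\psi(Bx).
\end{equation}
The reference filter is the KF that treats the last term as model error with the
covariance $qSS^{\Tr}$,
\begin{gather*}
Q^f=JQ^-J^{\Tr}+qSS^{\Tr}+\Sigma,\qquad K=K(Q^f),\\
u=u^f+K(y-Hu^f),\qquad Q=\Psi(Q^f,K).
\end{gather*}
We write $\gamma^f=\Nor(u^f,Q^f)$. The reference filter depends on the model and
the data, but not on any method. If $\varphi$ is affine, it is the exact KF.

For a sequential method, let $\mathcal G^{(k),f}$ be generated by $\omega$, by the
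runs and the linearizations $Z\varphi_0$, $Z\varphi_1$ of the steps up to $k$, and
by the data up to step $k-1$. Let
$\mathcal G^{(k)}=\sigma(\mathcal G^{(k),f},y^{(k)})$ and
$\mathcal G^{(0)}=\sigma(\omega)$. Including the linearizations can only help the
method, and it makes $\gamma^f$ and $\gamma$ measurable. Denote by $\mu^f$ and
$\mu$ the distributions of $V$ given $\mathcal G^f$ and $\mathcal G$.

As in \cite{MCB}, we compare the EnKF with an auxiliary ensemble $U$, which uses
the gain $K$ and starts from $U^{(0)}=X^{(0)}$. The nonlinear term must now be
replaced by independent noise. For $i=1,\dots,N$ in turn, let $\Pi_i$ be the
projection onto the span of
\[
\varphi_0,\quad\text{the columns of }\varphi_1,\quad\psi(BV^-),\quad
e_1,\dots,e_{i-1},
\]
and put $e_i=e_{\Pi_i}(BU_i^-)$ and $\zeta_i=Ze_i$. With the same $w_i$ and
$\eta_i$ as in \eqref{eq:enkf}, define
\begin{equation}\label{eq:aux}
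U_i^f=u^f+J(U_i^--u^-)+\sqrt q\,S\zeta_i+w_i,\qquad
U_i=U_i^f+K(y+\eta_i-HU_i^f).
\end{equation}
Let $\mathcal T^{(k)}$ be generated by the true states, the data, and the
linearizations up to step $k$.

\begin{lemma}\label{lem:iid}
Given $\mathcal T^{(k)}$, the members of $U^{(k),f}$ are i.i.d.\ with the
distribution $\gamma^{(k),f}$, and those of $U^{(k)}$ are i.i.d.\ with the
distribution $\gamma^{(k)}$.
\end{lemma}

\begin{proof}
The claim about $U^{(0)}$ holds by definition. Assume it for $U^-$, and let
$\mathcal A$ be generated by all random elements of the earlier steps. The
vectors $e_i$ are $\mathcal A$-measurable, orthonormal, and orthogonal to the
range of $\Pi_1$. Given $\mathcal A$, the $\zeta_i$ are therefore i.i.d.\
standard normal and independent of $(Z\varphi_0,Z\varphi_1,Z\psi(BV^-))$. The
conditional distribution of this triple depends only on $\mathcal T^-$. By
\eqref{eq:split}, the triple, $w$, $\eta$, and $\mathcal T^-$ determine
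$\mathcal T$. Hence, given $\mathcal T$, all $U_i^-$, $\zeta_i$, $w_i$, $\eta_i$
are independent, with unchanged distributions. The formulas \eqref{eq:aux} are
affine in these variables with $\mathcal T$-measurable coefficients, and they
give the means $u^f$, $u$ and the covariances $Q^f$, $Q$.
\end{proof}

\section{Convergence analysis}

We start with a priori bounds. The difficulty is that a nonlinear model can give
$C(X^f)$ large eigenvalues, and so could make $K_N$ large. However, the
corresponding directions are random, and by (A3) they are well observed.

\begin{lemma}\label{lem:bounds}
Let $N\ge d$. In every step, the matrices $(Q^f)^{1/2}$, $Q^{1/2}$, $K$, $K_N$,
$(I-K_NH)\widehat X^f$, and $\widehat X$ are regular. The norm
$\|\widehat X^f\|_F$ and the distances from $V$ to $u^f$, $u$, $\overline X^f$,
and $\overline X$ are $\lesssim\sqrt d$.
\end{lemma}

\begin{proof}
For $k=0$, the claims about $Q$, $\widehat X$, $u$, and $\overline X$ follow from
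(A2) and Lemma~\ref{lem:gauss}. Assume them for the previous step. The matrix $S$
is regular, so $SZ\varphi_1$ is regular by Lemma~\ref{lem:gauss}. Thus
$\|J\|\lesssim1$. Since also $q\lesssim1$, the matrix $(Q^f)^{1/2}$ is regular.
By \eqref{eq:min} with $G=0$, we have $KK^{\Tr}\le Q\le Q^f$, so $K$ and
$Q^{1/2}$ are regular.

Let $\Phi$ be the anomalies of $[\varphi(BX_i^-)]$, and let $\widehat w$ and
$\widehat\eta$ be the anomalies of $[w_i]$ and $[\eta_i]$. Then
\[
\widehat X^f=A\widehat X^-+SZ\Phi+\widehat w,\qquad
\|\Phi\|_F\le L^2d^{-1/2}\|\widehat X^-\|_F\lesssim1 .
\]
Since $\Phi$ is independent of $Z$ and $N\ge d$, Lemma~\ref{lem:gauss} shows that
$\widehat w$ is regular and $\|\widehat X^f\|_F\lesssim\sqrt d$. Let
$r=\lfloor d/2L\rfloor$, and let $O$ have as its columns $r$ leading left singular
vectors of $\Phi$. Then $\Phi_2=(I-OO^{\Tr})\Phi$ satisfies
$\|\Phi_2\|\le\|\Phi\|_F/\sqrt r\lesssim d^{-1/2}$. Therefore
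\[
\widehat X^f=F+SZ_1O^{\Tr}\Phi,
\]
where $F=A\widehat X^-+SZ\Phi_2+\widehat w$ is regular and $Z_1=ZO$ is a standard
Gaussian $d\times r$ matrix.

By (A3), the smallest singular value of $HSZ_1$ is at least $1/L$ times that of
a standard Gaussian $2r\times r$ matrix. By Lemma~\ref{lem:gauss}, the gain
$G=SZ_1(HSZ_1)^+$ has $\|G\|\lesssim1$. It satisfies $(I-GH)SZ_1=0$, so
\eqref{eq:min} gives
\[
\Psi(C(X^f),K_N)\le\Psi(C(X^f),G)=(I-GH)FF^{\Tr}(I-GH)^{\Tr}+GG^{\Tr}.
\]
The left side thus has norm $\lesssim1$. By \eqref{eq:min} with $G=0$, its trace
is at most $\|\widehat X^f\|_F^2\lesssim d$. It is the sum of $K_NK_N^{\Tr}$ and
$(I-K_NH)C(X^f)(I-K_NH)^{\Tr}$, so $K_N$ and $(I-K_NH)\widehat X^f$ are regular.
Since the $\eta_i$ are independent of $K_N$, the matrix
$\widehat X=(I-K_NH)\widehat X^f+K_N\widehat\eta$ is regular as well.

Finally,
\begin{align*}
V-\overline X^f&=A(V^--\overline X^-)
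+SZ\Big(\varphi(BV^-)-\frac1N\sum_i\varphi(BX_i^-)\Big)+w-\overline w,\\
V-\overline X&=(I-K_NH)(V-\overline X^f)-K_N(\eta+\overline\eta).
\end{align*}
The vector that multiplies $SZ$ is independent of $Z$, and its norm is at most
$L^2d^{-1/2}(\|V^--\overline X^-\|+\|\widehat X^-\|_F)\lesssim1$. By
Lemma~\ref{lem:gauss}, both differences have norm $\lesssim\sqrt d$. The same
argument applies to $V-u^f$ and $V-u$, with $\varphi_0$, $(Q^-)^{1/2}$, and $K$ in
place of the ensemble average, $\widehat X^-$, and $K_N$.
\end{proof}

The first theorem describes what any sequential method can know. Its bound
should be compared with the variance $\tr Q$, which is typically of order $d$.
For instance, $\tr Q\ge\tr\Sigma/(1+L^2\|Q^f\|)$.

\begin{theorem}\label{thm:info}
Assume (A1)--(A3) and $N\ge d$. For every sequential method with $N$ runs and
every $k$,
\[
E\,\W(\mu^{(k),f},\gamma^{(k),f})^2+E\,\W(\mu^{(k)},\gamma^{(k)})^2\le c\,\frac Nd .
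\]
\end{theorem}

\begin{proof}
We have $\mu^{(0)}=\gamma^{(0)}$. Assume the bound for $\mu^-$. Given
$\mathcal G^-$, couple $V^-$ optimally with $V^*\sim\gamma^-$, so that
$E\|V^--V^*\|^2\le cN/d$. The $\sigma$-algebra
$\mathcal A=\sigma(\mathcal G^-,V^-,V^*)$ is independent of $Z$. Since
$\mathcal G^f\subset\sigma(\mathcal G^-,Z)$, the distribution of $V^*$ given
$\mathcal G^f$ is still $\gamma^-$.

Apply Lemma~\ref{lem:cond} with $x=BV^-$, taking as the vectors $h_j$ the vector
$\varphi_0$, the columns of $\varphi_1$, and the runs of step $k$. The projection
$\Pi$ is $\mathcal G^f$-measurable and has rank at most $N+d+1\le3N$. The vector
$\zeta$ is independent of $\sigma(\mathcal G^f,V^-,V^*)$. Hence
\[
V^{**}=u^f+J(V^*-u^-)+\sqrt q\,S\zeta+w
\]
has the distribution $\gamma^f$ given $\mathcal G^f$. By \eqref{eq:split},
\[
V-V^{**}=J(V^--V^*)+S\big(Z\psi(BV^-)-\sqrt q\,\zeta\big).
\]
Since $Z$ is independent of $\mathcal A$, we have
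$E\|J(V^--V^*)\|^2\le cE\|V^--V^*\|^2$. By Lemma~\ref{lem:cond} and the Lipschitz
bound on $\rho_\Pi$,
\[
E\|Z\psi(BV^-)-\sqrt q\,\zeta\|^2=d\,E\rho_\Pi(BV^-)^2
\le2d\,E\rho_\Pi(BV^*)^2+cE\|V^--V^*\|^2 .
\]
Given $\mathcal G^f$, the projection $\Pi$ is fixed and $BV^*\sim\nu$. So
Lemmas~\ref{lem:few} and~\ref{lem:bounds} give $E\rho_\Pi(BV^*)^2\le cN/d^2$. This
proves that $E\,\W(\mu^f,\gamma^f)^2\le cN/d$.

Lemma~\ref{lem:bayes}, applied conditionally on $\mathcal G^f$, gives
\[
E\,\W(\mu,\gamma)^2\le E\big[(1+L\|Q^f\|^{1/2})^2\,\W(\mu^f,\gamma^f)^2\big].
\]
By Lemma~\ref{lem:bounds}, $\|Q^f\|\lesssim1$ and
\begin{equation}\label{eq:crude}
\W(\mu^f,\gamma^f)^2\le2E\big[\|V-u^f\|^2\,\big|\,\mathcal G^f\big]+2\tr Q^f\lesssim d .
\end{equation}
The bound for $\mu$ now follows from \eqref{eq:pull} and $N/d\ge1$.
\end{proof}

The second theorem shows that the EnKF finds this distribution. Its proof uses
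Theorem~\ref{thm:info} to show that the innovation is nearly independent of the
error in the gain.

\begin{theorem}\label{thm:enkf}
Assume (A1)--(A3) and $N\ge d$. For every $k$,
\[
\frac1N\sum_{i=1}^NE\|X_i^{(k)}-U_i^{(k)}\|^2\le c\Big(\frac{d^2}N+\frac Nd\Big),
\]
where, given $\mathcal T^{(k)}$, the $U_i^{(k)}$ are i.i.d.\ with the distribution
$\gamma^{(k)}$.
\end{theorem}

\begin{proof}
Let $\delta^2=N^{-1}\sum_i\|X_i-U_i\|^2$, and define $\delta^f$ likewise. We have
$\delta^{(0)}=0$. By \eqref{eq:split} and \eqref{eq:aux},
\[
X_i^f-U_i^f=M(X_i^-)-M(U_i^-)+S\big(Z\psi(BU_i^-)-\sqrt q\,\zeta_i\big).
\]
Since $X_i^-$ and $U_i^-$ are independent of $Z$, the mean square of
$M(X_i^-)-M(U_i^-)$ is at most $cE\|X_i^--U_i^-\|^2$. The projection $\Pi_i$ has
rank at most $3N$ and is determined by $\mathcal T^-$ and
$U_1^-,\dots,U_{i-1}^-$. Given these, $BU_i^-\sim\nu$ by Lemma~\ref{lem:iid}. So
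Lemmas~\ref{lem:few}, \ref{lem:cond}, and~\ref{lem:bounds} give
\begin{equation}\label{eq:fore}
E(\delta^f)^2\le cE(\delta^-)^2+cN/d .
\end{equation}

Next we estimate $D=K_N-K$. By Lemmas~\ref{lem:iid} and~\ref{lem:gauss}, the
matrix $Y=N^{-1/2}[U_i^f-u^f]_{i=1}^N$ is regular, and
$\|\widehat U^f\|\le\|Y\|$. With Lemma~\ref{lem:bounds}, this shows that
$\delta^f$ and $\chi=\|C(U^f)-Q^f\|_F$ are $\lesssim\sqrt d$. From the fourth
moments of the normal distribution,
\begin{equation}\label{eq:sample}
E\chi^2\le cE(\tr Q^f)^2/N\le cd^2/N .
\end{equation}
We use the identities
\begin{gather*}
D=(I-K_NH)\big(C(X^f)-Q^f\big)H^{\Tr}(HQ^fH^{\Tr}+I)^{-1},\\
C(X^f)-C(U^f)=\widehat X^f(\widehat X^f-\widehat U^f)^{\Tr}
+(\widehat X^f-\widehat U^f)(\widehat U^f)^{\Tr}.
\end{gather*}
Since $\|\widehat X^f-\widehat U^f\|_F\le\delta^f$, they give
$\|D\|_F\le\alpha(\delta^f+\chi)$, where
\[
\alpha=\|H^{\Tr}(HQ^fH^{\Tr}+I)^{-1}\|
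\Big(\|(I-K_NH)\widehat X^f\|+\|I-K_NH\|(1+\|Y\|)\Big)\lesssim1 .
\]

Subtracting \eqref{eq:aux} from \eqref{eq:enkf}, we obtain
\[
X_i-U_i=(I-K_NH)(X_i^f-U_i^f)+D\eta_i-DH(U_i^f-u^f)+D(y-Hu^f).
\]
The second term has the mean square $E\|D\|_F^2$. The average over $i$ of the
squared norm of the third term is at most $\|D\|_F^2\|HY\|^2$. For the last term,
regard the EnKF as a sequential method whose random numbers are $X^{(0)}$ and all
$w_i$, $\eta_i$. Then $D$ is $\mathcal G^f$-measurable, and
$y-Hu^f=H(V-u^f)+\eta$. Coupling $V$ optimally with $\gamma^f$, we get
\[
E\big[\|D(y-Hu^f)\|^2\,\big|\,\mathcal G^f\big]
\le\|D\|_F^2\big(1+2\|H\|^2\|Q^f\|\big)+2\|DH\|^2\,\W(\mu^f,\gamma^f)^2 .
\]
With $\beta=1+\|HY\|+\|H\|\|Q^f\|^{1/2}\lesssim1$, the four terms together give
\begin{equation}\label{eq:anal}
E\delta^2\le8E\Big[\|I-K_NH\|^2(\delta^f)^2+\alpha^2\beta^2(\delta^f+\chi)^2
+\|DH\|^2\,\W(\mu^f,\gamma^f)^2\Big].
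\end{equation}
The factors $\|I-K_NH\|$, $\alpha\beta$, and $\|DH\|$ are $\lesssim1$. They can be
taken out by \eqref{eq:pull}, in view of \eqref{eq:crude}. Then \eqref{eq:fore},
\eqref{eq:sample}, and Theorem~\ref{thm:info} give
$E\delta^2\le cE(\delta^-)^2+c(d^2/N+N/d)$, and the claim follows by induction.
\end{proof}

Together, the theorems show that the EnKF is calibrated and optimal. The matrix
$\Theta$ below may select any part of the state, such as the unobserved
variables.

\begin{corollary}\label{cor:opt}
Assume (A1)--(A3) and $d\le N\le N'$. Let $\Theta$ be a deterministic matrix with
$\|\Theta\|\le1$, and $\tau=(\tr\Theta Q\Theta^{\Tr})^{1/2}$. In every step, the
error and the spread of the EnKF satisfy
\begin{equation}\label{eq:calib}
E\big(\|\Theta(V-\overline X)\|-\tau\big)^2+E\big(\|\Theta\widehat X\|_F-\tau\big)^2
\le c\Big(\frac{d^2}N+\frac Nd\Big),
\end{equation}
and the estimate $v$ of any sequential method with $N'$ runs satisfies
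\begin{equation}\label{eq:opt}
E\|\Theta(V-\overline X)\|^2\le E\|\Theta(V-v)\|^2+c\Big(\frac{d^2}N+\frac{N'}d\Big).
\end{equation}
In particular, if $N/d\to\infty$ and $N'/d^2\to0$, both remainders are $o(d)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:iid}, $E\|\overline U-u\|^2=E\tr Q/N\le c$. Both
$\|\overline X-u\|$ and the Frobenius distance from $\widehat X$ to
$N^{-1/2}[U_i-u]$ are at most $\delta+\|\overline U-u\|$. Given the
$\sigma$-algebra $\mathcal G$ of the EnKF, couple $V$ optimally with
$V^*\sim\gamma$. By \eqref{eq:shell}, both $\|\Theta(V^*-u)\|$ and
$N^{-1/2}\|\Theta[U_i-u]\|_F$ differ from $\tau$ by at most $2E\|Q\|\le c$ in mean
square. Now \eqref{eq:calib} follows from Theorems~\ref{thm:info}
and~\ref{thm:enkf}.

Let $m$ and $m'$ be the conditional means of $V$ given the $\sigma$-algebras
$\mathcal G$ of the EnKF and of the other method. The vector $u$ is measurable
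with respect to both. The distance between two means is at most the Wasserstein
distance, so Theorem~\ref{thm:info} gives $E\|m-u\|^2\le cN/d$ and
$E\|m'-u\|^2\le cN'/d$. Conditional means are orthogonal projections, hence
\begin{align*}
E\|\Theta(V-\overline X)\|^2&\le E\|\Theta(V-u)\|^2+E\|m-\overline X\|^2,\\
E\|\Theta(V-u)\|^2&\le E\|\Theta(V-v)\|^2+E\|m'-u\|^2 .
\end{align*}
Adding these and using the bound on $\|\overline X-u\|$ gives \eqref{eq:opt}.
\end{proof}

\section{Uniformity in time}

The dependence on $k$ can be removed when the whole state is observed and the
data error is smaller than the model error by a sufficient fixed factor. The
model may still be unstable and strongly nonlinear.

\begin{theorem}\label{thm:time}
Let $n=d$, $H^{(k)}=I$, and $\Sigma^{(k)}=\sigma^2I$, and let the other
coefficients satisfy (A1)--(A3). There is $\sigma_0=\sigma_0(L)$ such that the
following holds for every fixed $\sigma\ge\sigma_0$. If $d\to\infty$,
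$N/d\to\infty$, and $N\le N'=o(d^2)$, then for all sequential methods with $N'$
runs,
\begin{gather*}
\sup_k\Big(E\|V^{(k)}-\overline X^{(k)}\|^2-E\|V^{(k)}-v^{(k)}\|^2\Big)\le o(d),\\
\sup_kE\Big(\|V^{(k)}-\overline X^{(k)}\|-\|\widehat X^{(k)}\|_F\Big)^2=o(d).
\end{gather*}
\end{theorem}

\begin{proof}
Let $\sigma\ge1$ and $N\ge4d$. The notation $c_0$ and $\lesssim_0$ indicates
constants that depend on $L$ only. Since $I-K_N=(I+C(X^f))^{-1}$, we have
$\|K_N\|\le1$ and $\|(I-K_N)\widehat X^f\|\le1$. So $\widehat X$ is regular,
uniformly in $k$.

Condition on the earlier steps and on $Z$, and write
$\widehat X^f=F+\widehat w$. The subspace of $\mathbb R^N$ orthogonal to the rows
of $F$ and to $(1,\dots,1)$ has dimension $m\ge N/2\ge2d$. Restricting
$\widehat X^f$ to it gives $C(X^f)\ge\sigma^2\Gamma^{\Tr}\Gamma/N$, with $\Gamma$ a
standard Gaussian $m\times d$ matrix. By Lemma~\ref{lem:gauss},
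\begin{equation}\label{eq:small}
\|I-K_N\|\lesssim_0\sigma^{-2},
\end{equation}
also conditionally on the earlier steps.

Let $s^2=N^{-1}\sum_i\|X_i-V\|^2$, and define $s^f$ with $X_i^f$ in place of
$X_i$. Given the earlier steps, Lemma~\ref{lem:gauss} shows that
$s^f\lesssim_0s^-+\sigma\sqrt d$. From
$X_i-V=(I-K_N)(X_i^f-V)+K_N(\eta+\eta_i)$, \eqref{eq:small}, and the conditional
H\"older inequality, we get
\[
\|s\|_p\le c_0\sigma^{-2}\|s^-\|_p+c_0\sqrt d,\qquad p=\kappa d,
\]
with $\kappa$ independent of $k$. For large $\sigma$, it follows that
$s\lesssim_0\sqrt d$ in all steps.

Fix $\ell$, and allow $c$ and $d_0$ to depend on $L$, $\sigma$, and $\ell$. The
steps $k\le\ell$ are covered by Corollary~\ref{cor:opt}. For $k>\ell$, restart the
reference filter in step $k-\ell$ from the point mass at $V^{(k-\ell)}$. Set all
$U_i^{(k-\ell)}$ equal to $V^{(k-\ell)}$, and include the whole history up to that
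step in $\omega$. The EnKF itself is not restarted. The inductions in
Lemmas~\ref{lem:iid} and~\ref{lem:bounds} and in Theorem~\ref{thm:info} can start
from step $k-\ell$, because $\widehat X$ is regular and $s\lesssim_0\sqrt d$ there.
So \eqref{eq:fore}--\eqref{eq:anal} hold in the following $\ell$ steps, with the
initial value $\delta=s$. The coefficient of $E(\delta^-)^2$ in \eqref{eq:fore}
depends on $L$ only.

In these steps $Q^-\le I$, so $Q^f\ge\sigma^2I$, $\|Q^f\|\lesssim_0\sigma^2$, and
$\|Y\|\lesssim_0\sigma$. With \eqref{eq:small}, this gives
$\alpha\lesssim_0\sigma^{-2}$ and $\beta\lesssim_0\sigma$. Then \eqref{eq:anal} and
\eqref{eq:pull} yield
\[
E\delta^2\le c_0\sigma^{-2}E(\delta^-)^2+c\,(d^2/N+N/d).
\]
Choose $\sigma_0$ so large that also $c_0\sigma_0^{-2}\le1/2$. In step $k$ we then
have $E\delta^2\le c_02^{-\ell}d+c(d^2/N+N/d)$. The proof of
Corollary~\ref{cor:opt} now gives \eqref{eq:calib} and \eqref{eq:opt} with the
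additional term $c_02^{-\ell}d$, uniformly in $k$. Let $d\to\infty$ and then
$\ell\to\infty$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

One step of a simple model shows that the restrictions on the number and the
timing of the runs cannot be dropped. Let $d$ be even and $n=2d$, and write the
state as $(x,z)$. Take $V^{(0)}=(x,0)$ with $x\sim\Nor(0,I)$, the model
$M(x,z)=(x,g(x))$ with $g=Z\varphi$, and $\Sigma=0$. Fix $0<\vartheta<1$, and
observe $x/\vartheta$ and the first $d/2$ entries of $z$. For both maps $\varphi$
below, (A1)--(A3) hold with $L=\max(18,1/\vartheta)$. By the error of an estimate
$v$ we mean $E\|V^{(1)}-v\|^2$.

\begin{proposition}
(i) Let $\varphi(x)=xx^{\Tr}/(d+\|x\|^2)$. Every sequential method with $o(d^2)$
runs has error at least $(1/8-o(1))d$. An error of at most $5\vartheta^2d$ is
attained by the Bayesian filter that knows $g$, by a sequential method with
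$d(d+1)/2$ runs, and by a method that makes one run after it receives the data.

(ii) Let $\varphi(x)=x/\sqrt d$. Every sequential method with at most $d/2$ runs
has error at least $d/4$, while the KF has error at most $2\vartheta^2d$.
\end{proposition}

\begin{proof}
Let $y_1$ be the first block of the data. Then $\vartheta y_1$ is independent of
$Z$, and $E\|\vartheta y_1-x\|^2=\vartheta^2d$. By the bounds on $\nabla\varphi$,
the estimate $(\vartheta y_1,g(\vartheta y_1))$ has error at most $5\vartheta^2d$
in case (i) and $2\vartheta^2d$ in case (ii). It needs one run after the data
arrive, and the Bayesian filter that knows $g$ is at least as accurate. In case
(i), the values of $\varphi$ lie in the space of symmetric matrices, so
$d(d+1)/2$ runs made in advance determine $g$.

In case (i), $\varphi$ is even, so $\varphi_1=0$. The matrix $\varphi_0$ is a
multiple of $I$ with trace at most $1$, so $\|\varphi_0\|_F^2\le1/d$. Since
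$\|\varphi(x)\|_F\to1/2$ in probability, $q\to1/4$. Further,
$Q^f=\operatorname{diag}(I,qI)$, and $d/2$ entries of $z$ are not observed, so
$\tr Q\ge qd/2$. By Theorem~\ref{thm:info}, a method with $N\ge d$ runs has
$\|V-v\|_2\ge(\tr Q)^{1/2}-c\sqrt{N/d}$, which proves the lower bound.

In case (ii), let $\Pi$ be the projection onto the span of the runs. It is
independent of $x$. By Lemma~\ref{lem:cond}, given $\omega$, the runs, $x$, and the
data, each unobserved entry of $z$ has the variance
$\|(I-\Pi)\varphi(x)\|^2$. Its mean is at least $1/2$, and there are $d/2$ such
entries.
\end{proof}

\end{document}
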